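\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\n}{\mathbf n}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\UU}{\mathbb U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A short proof of asymptotic stability]{A short proof of asymptotic stability for a free boundary tumor model with angiogenesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a free boundary model of a solid tumor fed by its own blood vessels, in which the nutrient obeys a Robin boundary condition. Huang, Zhang and Hu proved that the radial stationary solution is nonlinearly stable, up to translations, whenever the proliferation parameter $\mu$ lies below the threshold $\mu^\ast$ of linear stability. We give a simpler proof. A change of variables keeps the Robin condition linear and moves the origin along a prescribed path to an unknown point. The global solution, its exponential decay and the center of the limiting sphere then come from one application of the inverse function theorem. The proof allows rougher initial data and needs no compatibility condition.
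\end{abstract}

\maketitle

\section{Introduction}

Many models of tumor growth are free boundary problems in which a diffusing nutrient drives cell proliferation and the resulting pressure moves the tumor surface. A basic question is whether a spherical tumor at rest recovers its shape after a small disturbance.

We study this question for the model of Friedman and Lam \cite{FL}, a vascular version of the model of Byrne and Chaplain \cite{BC}. The tumor occupies a domain $\Omega(t)\subset\R^3$. The nutrient concentration $\sigma$ and the pressure $p$ satisfy
\begin{align}
 \sigma_t&=\Delta\sigma-\sigma &&\text{in }\Omega(t),\label{e1}\\
 -\Delta p&=\mu(\sigma-\widetilde\sigma) &&\text{in }\Omega(t),\label{e2}\\
 \partial_\n\sigma+\beta(\sigma-1)&=0 &&\text{on }\partial\Omega(t),\label{e3}\\
 p&=\kappa &&\text{on }\partial\Omega(t),\label{e4}\\
 V_\n&=-\partial_\n p &&\text{on }\partial\Omega(t).\label{e5}
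\end{align}
Here $\n$ is the outer unit normal, $V_\n$ is the normal velocity, and $\kappa$ is the mean curvature, equal to $1/R$ on a sphere of radius $R$. The constants $\mu>0$, $\widetilde\sigma\in(0,1)$ and $\beta>0$ describe the intensity of proliferation, the nutrient level needed for it, and the supply from the vessels. As in \cite{HZH}, the adhesiveness coefficient is $1$.

Consider first the Dirichlet condition $\sigma=1$ in place of \eqref{e3}. Bazaliy and Friedman \cite{BF} proved stability of the radial stationary solution for small $\mu$, and Friedman and Hu \cite{FH1,FH2} reached the sharp threshold. Cui \cite{C} treated general consumption and proliferation rates, with a small coefficient in front of $\sigma_t$, by a center manifold theorem for equations with a Lie group action. A related abstract tool is the generalized principle of linearized stability of Pr\"uss, Simonett and Zacher \cite{PSZ}. Wu and Zhou \cite{WZ} applied it to a tumor model with the Gibbs--Thomson relation.

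The system \eqref{e1}--\eqref{e5} has exactly one radial stationary solution $(\sigma_S,p_S,B_R)$ \cite{FL}. Huang, Zhang and Hu \cite{HZHlin} found a number $\mu^\ast$ such that this solution is linearly stable for $0<\mu<\mu^\ast$ and linearly unstable for $\mu>\mu^\ast$. In \cite{HZH} they considered the nonlinear problem with initial data
\begin{equation}\label{data}
 \partial\Omega(0):\ r=R+\varepsilon\rho_0(\omega),\qquad \sigma|_{t=0}=\sigma_S+\varepsilon w_0,
\end{equation}
where $x=r\omega$ and $|\omega|=1$. Their main theorem states that for $\mu<\mu^\ast$ and small $|\varepsilon|$ there is a unique global solution, and that $\partial\Omega(t)$ converges exponentially to a sphere $|x-\varepsilon a^\ast(\varepsilon)|=R$ with $a^\ast(\varepsilon)$ bounded. The proof follows \cite{FH2}. It solves an inhomogeneous system mode by mode with the Laplace transform and estimates the inverse transforms uniformly in the mode. One fixed point argument then locates the center, and a second one treats the nonlinear terms.

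Our purpose is to prove this theorem more simply; see Theorem \ref{main}. The simplification comes from two choices in the map from the ball onto $\Omega(t)$.
\begin{itemize}
\item The map sends the unit normal of the sphere to the unit normal of $\partial\Omega(t)$. Condition \eqref{e3} is then unchanged, and the linearized operator is a relatively compact perturbation of a self-adjoint one. No estimates for individual modes are needed.
\item The map contains a shift $\zeta(t)a$, where $\zeta$ is a fixed function going from $0$ to $1$ and $a\in\R^3$ is unknown. The initial data are never translated, and in the linear problem $a$ is given by the explicit formula \eqref{center}.
\end{itemize}
Apart from the stationary solution, the only fact about the model that we quote is the linear result of \cite{HZHlin}, which is also the starting point of \cite{HZH}. We use no local existence theorem and no abstract nonlinear stability theorem.

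The devices we combine have a history. Our change of variables is a variant of Hanzawa's \cite{Ha}. Solving for a decaying perturbation and its asymptotic shift together, in exponentially weighted spaces, goes back at least to Sattinger's work on traveling waves \cite{Sa}. The spectral condition in Lemma \ref{spec} is the one used in \cite{C,PSZ}. We linearize with Alinhac's good unknown \cite{Al} and obtain smoothness from Angenent's parameter trick \cite{An}.

Section 2 lists the results we quote. Section 3 transfers the problem to a fixed ball, and Section 4 studies the linearized operator. Section 5 solves the inhomogeneous linear system together with its center. The stability theorem is proved in Section 6.

\section{Preliminaries}

Write $B=B_R$ and $\Sigma=\partial B$. Functions on $\Sigma$ are regarded as functions of $\omega$. We denote by $\nabla_\omega$ and $\Delta_\omega$ the gradient and Laplacian of the unit sphere, and by $Y_{n,m}$ the spherical harmonics.

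\subsection{The stationary solution and its linear stability}
Let
\[
 P_n(\xi)=\frac{I_{n+3/2}(\xi)}{\xi I_{n+1/2}(\xi)},
\]
where $I_\nu$ is the modified Bessel function. The recurrence relations for $I_\nu$ give
\begin{equation}\label{bessel}
 \frac1{P_0(\xi)}=\xi^2P_1(\xi)+3,\qquad
 \frac{d}{dr}\log\frac{I_{n+1/2}(\xi r)}{r^{1/2}}=\frac nr+\xi^2rP_n(\xi r).
\end{equation}
The stationary solution is
\[
 \sigma_S=\frac{\beta}{\beta+RP_0(R)}\,\frac{R\sinh r}{r\sinh R},\qquad
 p_S=-\mu\sigma_S+\frac{\mu\widetilde\sigma}6r^2+\text{const},
\]
where $R$ is determined by $\widetilde\sigma=3P_0(R)\sigma_S(R)$. Both functions are smooth on $\R^3$. They satisfy $p_S(R)=1/R$, $p_S'(R)=0$ and $\sigma_S'(R)=RP_0(R)\sigma_S(R)>0$. From \eqref{e1}, \eqref{e2} and \eqref{bessel},
\begin{equation}\label{const}
\begin{split}
 \lambda&:=\sigma_S''(R)+\beta\sigma_S'(R)=\frac{\sigma_S'(R)}R\big(R^2P_1(R)+1+\beta R\big),\\
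 p_S''(R)&=-\mu(\sigma_S(R)-\widetilde\sigma)=-\mu\sigma_S'(R)RP_1(R).
\end{split}
\end{equation}
For $n\ge0$ put $\Lambda_n=n(n-1)(n+2)/(2R^3)$ and
\begin{equation}\label{hn}
 h_n(s)=\frac{s+\Lambda_n}{\mu\sigma_S'(R)}-RP_1(R)
 +\frac{R^2P_1(R)+1+\beta R}{(s+1)R+(\frac nR+\beta)/P_n(R\sqrt{s+1})}.
\end{equation}
The assumption $\mu<\mu^\ast$ enters only through the following result.

\begin{thm}[\cite{HZHlin}]\label{lin}
Let $0<\mu<\mu^\ast$. If $n\ne1$, then $h_n$ has no zero in $\Re s\ge0$. The only zero of $h_1$ in $\Re s\ge0$ is $s=0$, and it is simple.
\end{thm}

The simplicity can be read off from the inequality $\mu^\ast<\mu_1$ of \cite{HZHlin}, because differentiating \eqref{hn} gives
\[
 h_1'(0)=\frac1{\sigma_S'(R)}\Big(\frac1\mu-\frac1{\mu_1}\Big),\qquad
 \mu_1=\frac{R^2P_1(R)+1+\beta R}{R^2\sigma_S'(R)\big(RP_1^2(R)-\frac{1+\beta R}2P_1'(R)\big)}.
\]

\subsection{Standard tools}
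Besides Sobolev embedding, trace theorems and linear elliptic regularity \cite{ADN,LM}, we use three facts.

\smallskip
\noindent\emph{Products} \cite[Chapter 4]{RS}. On $B$ (with $d=3$) and on $\Sigma$ (with $d=2$),
\begin{align}
 \|fg\|_{H^j}&\le C\|f\|_{H^l}\|g\|_{H^j} &&(l>d/2,\ 0\le j\le l),\label{prod}\\
 \|fg\|_{H^j}&\le C\big(\|f\|_{L^\infty}\|g\|_{H^j}+\|f\|_{H^j}\|g\|_{L^\infty}\big) &&(j\ge0).\label{tame}
\end{align}

\smallskip
\noindent\emph{Extension} \cite[Chapter 2]{LM}. Let $\cE(g_0,g_1)$ be the biharmonic function in $B$ with value $g_0$ and radial derivative $g_1$ on $\Sigma$. Then
\begin{equation}\label{ext}
 \cE:H^l(\Sigma)\times H^{l-1}(\Sigma)\to H^{l+1/2}(B)\quad\text{is bounded for every }l>1.
\end{equation}

\smallskip
\noindent\emph{Linear evolution equations} \cite{dS}, \cite[Chapter 1]{LM}. Suppose that $-L$ generates an analytic semigroup on a Hilbert space $X$ and has its spectrum in $\Re s<0$. Then $z\mapsto(z'+Lz,z(0))$ is an isomorphism
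\begin{equation}\label{mr}
 L^2(\R_+;D(L))\cap H^1(\R_+;X)\longrightarrow L^2(\R_+;X)\times[D(L),X]_{1/2}.
\end{equation}

\section{The Perturbed Problem in a Fixed Ball}

Fix $\alpha\in(0,1)$ and set
\[
 k=\frac{5+\alpha}2\in\Big(\frac52,3\Big),\qquad \HH=H^1(B)\times H^k(\Sigma).
\]

\subsection{The change of variables}
Fix a smooth function $\zeta$ with $\zeta(t)=0$ for $t\le1$ and $\zeta(t)=1$ for $t\ge2$. We seek $a\in\R^3$ and a small function $\rho$ such that
\begin{equation}\label{graph}
 \partial\Omega(t)=\{\zeta(t)a+(R+\rho(\omega,t))\omega:\ |\omega|=1\}.
\end{equation}
The normal and the mean curvature of this surface are
\begin{equation}\label{geom}
 \n=\frac{(R+\rho)\omega-\nabla_\omega\rho}{\sqrt{(R+\rho)^2+|\nabla_\omega\rho|^2}},\qquad
 \kappa=\frac{\nabla_\omega\cdot\n}{2(R+\rho)}.
\end{equation}
The second formula is $2\kappa=\operatorname{div}\n$, with $\n$ extended to be constant on rays from $\zeta(t)a$. Define
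\begin{equation}\label{Phi}
 \Phi(x,t)=x+\zeta(t)a+\Psi(x,t),\qquad \Psi=\cE(\rho\,\omega,\ \n-\omega).
\end{equation}
Suppose that $\|\rho(t)\|_{H^k}$ is small. Since $H^{k-1}(\Sigma)$ is an algebra, \eqref{ext} gives
\begin{equation}\label{C1}
 \|\Psi(t)\|_{C^1}\le C\|\Psi(t)\|_{H^{k+1/2}}\le C\|\rho(t)\|_{H^k}.
\end{equation}
So $\Phi(\cdot,t)$ is $C^1$-close to a translation. It maps $\Sigma$ onto the surface \eqref{graph}, and is therefore a diffeomorphism of $\overline B$ onto $\overline{\Omega(t)}$. By construction,
\begin{equation}\label{normal}
 \partial_r\Phi=\n\quad\text{on }\Sigma.
\end{equation}

Put
\[
 U=\sigma\circ\Phi=\sigma_S+u,\qquad Q=p\circ\Phi=p_S+v,
\]
and let $\Theta=(D\Phi)^{-T}$, $\nabla^\Phi=\Theta\nabla$, $\Delta^\Phi=\nabla^\Phi\cdot\nabla^\Phi$. By \eqref{normal}, the derivative $\partial_\n$ becomes exactly $\partial_r$. Thus \eqref{e3} becomes
\begin{equation}\label{robin}
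 \partial_ru+\beta u=0\quad\text{on }\Sigma,
\end{equation}
and we build this condition into the function space. With $y=(u,v,\rho)$, the other four equations say that $\cG(y,a)=0$, where
\begin{equation}\label{G}
\begin{aligned}
 \cG_1&=U_t-\Phi_t\cdot\nabla^\Phi U-\Delta^\Phi U+U&&\text{in }B,\\
 \cG_2&=(\rho_t\omega+\zeta'a)\cdot\n+\partial_rQ&&\text{on }\Sigma,\\
 \cG_3&=\Delta^\Phi Q+\mu(U-\widetilde\sigma)&&\text{in }B,\\
 \cG_4&=Q-\kappa&&\text{on }\Sigma.
\end{aligned}
\end{equation}
The vector $a$ enters only through the velocity $\zeta'a$, which has compact support in time.

\subsection{Smoothness of the nonlinear map}
Let $J\subset[0,\infty)$ be a closed interval and $\delta\in[0,1]$. For $i=2,\infty$, write $L^iH^l$ for the space with norm $\|e^{\delta t}f\|_{L^i(J;H^l)}$. Define spaces $W^l$ (on $B$ or $\Sigma$) and $\UU$ (on $B$) by the norms
\begin{align*}
 \|f\|_{W^l}&=\|f\|_{L^2H^{l+3/2}}+\|f_t\|_{L^2H^{l-3/2}}+\|f\|_{L^\infty H^l},\\
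 \|u\|_{\UU}&=\|u\|_{L^2H^2}+\|u_t\|_{L^2L^2}+\|u\|_{L^\infty H^1},
\end{align*}
where elements of $\UU$ are required to satisfy \eqref{robin}. By the trace theorem in time \cite[Chapter 1]{LM}, these functions are continuous with values in $H^l$ and $H^1$, respectively. When $J=[0,\infty)$, the last term of each norm is controlled by the first two. Set
\begin{align*}
 \EE&=\UU\times L^2H^k(B)\times W^k(\Sigma),\\
 \FF&=L^2L^2(B)\times L^2H^{k-3/2}(\Sigma)\times L^2H^{k-2}(B)\times L^2H^{k-1/2}(\Sigma).
\end{align*}

\begin{lem}\label{smooth}
There are $\eta_0,C_0>0$, independent of $J$ and $\delta$, such that $\cG$ is an analytic map from $\{\|y\|_\EE+|a|<\eta_0\}$ to $\FF$, with $\cG(0)=0$ and $\|\cG''\|\le C_0$.
\end{lem}

\begin{proof}
For $l>3/2$ the space $W^l$ is a Banach algebra. Indeed, \eqref{tame} bounds the first term of $\|fg\|_{W^l}$, and \eqref{prod} bounds the other two. The constant does not depend on $J$ or $\delta$, since one factor is always taken in $L^\infty$ in time and $e^{\delta t}\ge1$.

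We have $\nabla_\omega\rho\in W^{k-1}(\Sigma)$ and $k-1>3/2$. The geometric and binomial series in these algebras, together with \eqref{ext}, show in turn that
\[
 \frac1{R+\rho}-\frac1R\in W^k(\Sigma),\quad \n-\omega\in W^{k-1}(\Sigma),\quad
 \Psi\in W^{k+1/2}(B),\quad \Theta-\Id\in W^{k-1/2}(B)
\]
are analytic functions of small $\rho\in W^k(\Sigma)$, vanishing at $\rho=0$.

The map $\cG$ is a polynomial in these four quantities, in $(y,a)$, and in their derivatives. It has no constant term because $(\sigma_S,p_S,B)$ is stationary. It remains to check that the products are bounded, for which we use \eqref{prod}.
\begin{itemize}
\item The matrix $\Theta$ is a multiplier of $H^j(B)$ for $0\le j\le k-1/2$, uniformly in $t$, and $\Theta-\Id\in L^2H^{k+1}$. Hence $\Delta^\Phi U-\Delta\sigma_S\in L^2L^2$ and $\Delta^\Phi Q-\Delta p_S\in L^2H^{k-2}$. Also $u\in L^2H^2\subset L^2H^{k-2}$.
\item We have $\Phi_t=\zeta'a+\Psi_t\in L^2H^{k-1}\subset L^2L^\infty$, while $\nabla^\Phi U$ is bounded in $L^2(B)$ uniformly in $t$. Their product lies in $L^2L^2$.
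\item The normal $\n$ is a multiplier of $H^{k-3/2}(\Sigma)$, uniformly in $t$, and $\partial_rQ=\partial_rv\in L^2H^{k-3/2}(\Sigma)$. This handles $\cG_2$.
\item Finally,
\[
 \kappa-\frac1R=\frac{\nabla_\omega\cdot(\n-\omega)}{2(R+\rho)}+\frac1{R+\rho}-\frac1R\in L^2H^{k-1/2}(\Sigma),
\]
because $\n-\omega\in L^2H^{k+1/2}$ and $(R+\rho)^{-1}$ is bounded in $H^k$ uniformly in $t$.
\end{itemize}
All the series and multilinear maps above have bounds independent of $J$ and $\delta$. This gives $\eta_0$ and $C_0$.
\end{proof}

\subsection{The derivative at the stationary solution}
By \eqref{geom}, the first variations of $\n$, $\kappa$ and $\Psi$ are
\[
 -\frac{\nabla_\omega\rho}R,\qquad -\frac1{R^2}\Big(\rho+\frac12\Delta_\omega\rho\Big),\qquad
 \psi:=\cE\Big(\rho\,\omega,-\frac{\nabla_\omega\rho}R\Big).
\]
If a quantity $f$ on $B$ has stationary value $f_S$ and first variation $\dot f$, put $f^\circ=\dot f-\psi\cdot\nabla f_S$. The variation of $\nabla^\Phi f$ is $\nabla\dot f-(D\psi)^T\nabla f_S$, which means that $(\nabla^\Phi f)^\circ=\nabla f^\circ$. Hence also $(\Delta^\Phi f)^\circ=\Delta f^\circ$. We therefore use the unknowns
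\begin{equation}\label{good}
 w=U^\circ=u-\ell\rho,\qquad q=Q^\circ=v-\psi\cdot\nabla p_S,\qquad\text{where }\ \ell\rho:=\psi\cdot\nabla\sigma_S.
\end{equation}
By \eqref{ext}, $\ell:H^l(\Sigma)\to H^{l+1/2}(B)$ is bounded for $l>1$. On $\Sigma$ we have $\psi=\rho\,\omega$, and $\partial_r\psi$ is tangential. Consequently, on $\Sigma$,
\begin{equation}\label{ell}
 (\partial_r+\beta)\ell\rho=\lambda\rho,\qquad v=q,\qquad \partial_rv=\partial_rq+p_S''(R)\rho.
\end{equation}
So \eqref{robin} reads $\partial_rw+\beta w=-\lambda\rho$, and the equation $\cG'(0)(y,a)=(f_1,f_2,f_3,f_4)$ reads
\begin{align}
 w_t-\Delta w+w-\zeta'\,a\cdot\nabla\sigma_S&=f_1&&\text{in }B,\label{l1}\\
 \rho_t+\partial_rq+p_S''(R)\rho+\zeta'\,a\cdot\omega&=f_2&&\text{on }\Sigma,\label{l2}\\
 \Delta q+\mu w&=f_3&&\text{in }B,\label{l3}\\
 q+R^{-2}\big(\rho+\tfrac12\Delta_\omega\rho\big)&=f_4&&\text{on }\Sigma.\label{l4}
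\end{align}

\section{The Linearized Operator}

In this section the spaces are complexified. Let
\begin{align*}
 X&=L^2(B)\times H^{k-3/2}(\Sigma),\\
 D(A)&=\{(w,\rho)\in H^2(B)\times H^{k+3/2}(\Sigma):\ \partial_rw+\beta w=-\lambda\rho\text{ on }\Sigma\}.
\end{align*}
For $z=(w,\rho)\in D(A)$, let $q[z]\in H^k(B)$ solve \eqref{l3}--\eqref{l4} with $f_3=f_4=0$. Define
\[
 Az=(A_1z,A_2z)=\big(w-\Delta w,\ \partial_rq[z]+p_S''(R)\rho\big).
\]
An infinitesimal translation of the stationary solution is represented by
\[
 Z_a=(-a\cdot\nabla\sigma_S,\ a\cdot\omega).
\]

\begin{lem}\label{gen}
The operator $-A$ generates an analytic semigroup on $X$ and has compact resolvent. Moreover $[D(A),X]_{1/2}=\HH$.
\end{lem}

\begin{proof}
Let $\Delta_\beta$ and $\Delta_D$ be the Laplacians in $B$ with the condition \eqref{robin} and with the zero Dirichlet condition. Define $\Lambda$ by $\Lambda Y_{n,m}=\Lambda_nY_{n,m}$, and define the Sobolev norms on $\Sigma$ by spherical harmonics. The numbers $\Lambda_n$ are nonnegative and grow like $n^3$. Hence
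\[
 A_0=\operatorname{diag}(1-\Delta_\beta,\ 1+\Lambda),\qquad D(A_0)=D(\Delta_\beta)\times H^{k+3/2}(\Sigma),
\]
is positive and self-adjoint in $X$, has compact resolvent, and satisfies $D(A_0^{1/2})=\HH$.

The map $\cT(w,\rho)=(w+\ell\rho,\rho)$ is an automorphism of $X$ and of $\HH$. By \eqref{ell}, it takes $D(A)$ onto $D(A_0)$. This gives the last assertion. Since
\[
 \partial_rq[z]=\Lambda\rho+\mu\partial_r(-\Delta_D)^{-1}w,
\]
we have $\cT A\cT^{-1}=A_0+K$, where
\[
 K\cT z=\big(\ell A_2z-(1-\Delta)\ell\rho,\ \ \mu\partial_r(-\Delta_D)^{-1}w+(p_S''(R)-1)\rho\big).
\]
The operator $K$ is bounded from $D(A_0)$ to $H^{k-1}(B)\times H^{5/2}(\Sigma)$. Thus $KA_0^{-1}$ is compact in $X$.

As $|s|\to\infty$ in $|\arg s|\le3\pi/4$, the operators $A_0(s+A_0)^{-1}$ and their adjoints tend to zero strongly. By compactness, $\|K(s+A_0)^{-1}\|\to0$. For large $s$ in this sector, a Neumann series now shows that $(s+A_0+K)^{-1}$ exists, is compact, and has norm at most $C/|s|$. This proves the lemma.
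\end{proof}

\begin{lem}\label{spec}
Let $0<\mu<\mu^\ast$. The only point of the spectrum of $-A$ in $\Re s\ge0$ is $0$, and
\[
 \ker A^2=\ker A=\{Z_a:\ a\in\mathbb C^3\}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{gen} the spectrum consists of eigenvalues. For $\Re s>-1$ and $\rho\in H^{k+3/2}(\Sigma)$, the problem
\[
 (s+1-\Delta)w=0\ \text{ in }B,\qquad \partial_rw+\beta w=-\lambda\rho\ \text{ on }\Sigma
\]
has the unique solution $w=\cR(s)\rho:=-\ell\rho+(s+1-\Delta_\beta)^{-1}(s+1-\Delta)\ell\rho$, which is holomorphic in $s$. So the first component of $(s+A)z$ vanishes exactly when $z=(\cR(s)\rho,\rho)$. Define $M(s):H^{k+3/2}(\Sigma)\to H^{k-3/2}(\Sigma)$ by
\begin{equation}\label{M}
 (s+A)(\cR(s)\rho,\rho)=(0,M(s)\rho).
\end{equation}

Take $\rho=Y_{n,m}$. Then $\cR(s)\rho=g(r)Y_{n,m}$, where $g$ is a multiple of $r^{-1/2}I_{n+1/2}(r\sqrt{s+1})$. Write $P=P_n(R\sqrt{s+1})$. By \eqref{bessel} and the boundary condition,
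\[
 g'(R)-\frac nRg(R)=(s+1)RP\,g(R),\qquad g(R)=\frac{-\lambda}{\frac nR+\beta+(s+1)RP}.
\]
The function $q[z]+\frac\mu{s+1}gY_{n,m}$ is harmonic and is a multiple of $r^nY_{n,m}$. On $\Sigma$ this gives
\[
 \partial_rq[z]=\Big(\Lambda_n-\frac\mu{s+1}\Big(g'(R)-\frac nRg(R)\Big)\Big)Y_{n,m}
 =\big(\Lambda_n-\mu RPg(R)\big)Y_{n,m}.
\]
Adding $(s+p_S''(R))Y_{n,m}$ and using \eqref{const}, we obtain
\begin{equation}\label{Mh}
 M(s)Y_{n,m}=\mu\sigma_S'(R)\,h_n(s)\,Y_{n,m}.
\end{equation}

By Theorem \ref{lin}, $M(s)$ is injective for $\Re s\ge0$, $s\ne0$, and the kernel of $M(0)$ consists of the harmonics $a\cdot\omega$ of degree one. The equation $\Delta\sigma_S=\sigma_S$ and the definition of $\lambda$ give $\cR(0)(a\cdot\omega)=-a\cdot\nabla\sigma_S$. This identifies the spectrum in $\Re s\ge0$ and the kernel of $A$.

Now suppose that $Az=Z_a$ with $z=(w,\rho)$, and put $Y=a\cdot\omega$. Apply \eqref{M} to $Y$ and differentiate at $s=0$:
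\[
 Z_a+A(\cR'(0)Y,0)=(0,M'(0)Y).
\]
Thus $A(w+\cR'(0)Y,\rho)=(0,M'(0)Y)$. The first component is zero, so \eqref{M} yields
\[
 M(0)\rho=M'(0)Y=\mu\sigma_S'(R)h_1'(0)Y.
\]
The left side has no component of degree one, because $h_1(0)=0$. Since $h_1'(0)\ne0$, we get $Y=0$. Hence $\ker A^2=\ker A$.
\end{proof}

From now on $0<\mu<\mu^\ast$. By Lemma \ref{gen}, $-A$ has finitely many eigenvalues in $\Re s\ge-1$. We fix $\delta\in(0,1)$ so that all its nonzero eigenvalues satisfy $\Re s<-\delta$. Let $\Pi$ be the spectral projection of the eigenvalue $0$. It preserves real functions, and by Lemma \ref{spec} its range is $\ker A$.

\section{The Inhomogeneous Linear System and the New Center}

Unless an interval is displayed, $\EE$ and $\FF$ now refer to $J=[0,\infty)$ and the weight $\delta$ just chosen. Define
\[
 \cF(y,a)=\big(\cG(y,a),\ (u,\rho)|_{t=0}\big).
\]

\begin{lem}\label{iso}
The derivative $\cF'(0):\EE\times\R^3\to\FF\times\HH$ is an isomorphism.
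\end{lem}

\begin{proof}
Since $\psi\in W^{k+1/2}(B)$, the substitution \eqref{good} identifies $\EE$ with the space of pairs $(z,q)$, $z=(w,\rho)$, such that $q\in L^2H^k(B)$ and
\begin{equation}\label{class}
 e^{\delta t}z\in L^2(\R_+;D(A))\cap H^1(\R_+;X).
\end{equation}
Equations \eqref{l3}--\eqref{l4} say that $q=q[z]+q_f$, where $q_f\in L^2H^k(B)$ solves $\Delta q_f=f_3$, $q_f|_\Sigma=f_4$. What remains is
\begin{equation}\label{ode}
 z'+Az+\zeta'Z_a=f,\qquad z(0)=z_0.
\end{equation}
Here $f=(f_1,f_2-\partial_rq_f)$ satisfies $e^{\delta t}f\in L^2(\R_+;X)$, and $z_0\in\HH$ is the image of the prescribed initial value under $\cT^{-1}$.

Applying $\Id-\Pi$ to \eqref{ode} removes the term containing $a$. The resulting problem has exactly one solution in the class \eqref{class}, by \eqref{mr} with $L=A-\delta$ on $(\Id-\Pi)X$.

Applying $\Pi$ and integrating gives
\[
 \Pi z(t)=\Pi z_0+\int_0^t\Pi f\,d\tau-\zeta(t)Z_a.
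\]
This can decay only if
\begin{equation}\label{center}
 Z_a=\Pi z_0+\int_0^\infty\Pi f\,d\tau,
\end{equation}
which determines exactly one $a\in\R^3$. With this choice,
\[
 \Pi z(t)=(1-\zeta(t))Z_a-\int_t^\infty\Pi f\,d\tau.
\]
By Young's inequality, the weighted $L^2$ norm of the integral is at most $1/\delta$ times that of $\Pi f$. Since $\Pi X$ is finite-dimensional, $\Pi z$ satisfies \eqref{class}. Thus the bounded operator $\cF'(0)$ is bijective.
\end{proof}

For uniqueness we need the corresponding estimate on short intervals. We write $\EE(J)$ and $\FF(J)$ for the spaces on $J$ without weight.

\begin{lem}\label{short}
There is $C_1\ge1$ such that, for every $J=[t',t'']$ of length at most $1$ and every $y\in\EE(J)$,
\[
 \|y\|_{\EE(J)}\le C_1\big(\|\cG'(0)(y,0)\|_{\FF(J)}+\|(u,\rho)(t')\|_\HH\big).
\]
\end{lem}

\begin{proof}
For $a=0$ the linear system is autonomous, so we may take $t'=0$. Extend its right side by zero and solve on $[0,\infty)$ by Lemma \ref{iso}, with the same initial value. Since $\zeta'=0$ on $[0,1]$, this solution and $y$ satisfy the same Cauchy problem $z'+Az=f$ on $J$. They therefore agree there, and the bound follows from that of $\cF'(0)^{-1}$.
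\end{proof}

\section{Stability for $\mu<\mu^\ast$}

By a \emph{solution} on $[0,T)$ we mean a triple $(\sigma,p,\Omega)$ that satisfies \eqref{e1}--\eqref{e5} pointwise for $0<t<T$ and has the following two properties.
\begin{itemize}
\item[(a)] On compact subintervals of $(0,T)$, the surfaces $\partial\Omega(t)$ form a $C^1$ family bounded in $C^{4+\alpha}$, the function $\sigma$ is $C^{2,1}$ up to the boundary, and $p(\cdot,t)$ is bounded in $C^{2+\alpha}$.
\item[(b)] For small $t$ the boundary is a graph $r=R+\rho(\omega,t)$. As $t\to0$, the pair $(u,\rho)(t)$ of Section 3 converges in $\HH$ to the pair formed from the initial data.
\end{itemize}
Property (b) does not involve $a$, since $\zeta=0$ near $t=0$. It holds whenever $\sigma$ and $\nabla\sigma$ are continuous up to $t=0$ and $\rho$ is continuous in $C^3$. In particular, every solution in the H\"older class used in \cite{HZH} is a solution in this sense.

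For the data \eqref{data}, put
\[
 N=\|\rho_0\|_{H^k(\Sigma)}+\|w_0\|_{H^1(\Omega(0))},
\]
and assume that $|\varepsilon|N$ is small. The map $\Phi_0=\Phi(\cdot,0)$ depends only on $\varepsilon\rho_0$. By \eqref{C1}, the transformed initial value
\[
 u_0=\sigma_S\circ\Phi_0-\sigma_S+\varepsilon w_0\circ\Phi_0
\]
satisfies $\|u_0\|_{H^1}\le C|\varepsilon|N$. By Lemmas \ref{smooth} and \ref{iso} and the inverse function theorem, $\cF$ is a diffeomorphism between neighborhoods of zero. We define
\begin{equation}\label{sol}
 (y,a)=\cF^{-1}\big(0,(u_0,\varepsilon\rho_0)\big),\qquad\text{so that}\qquad
 \|y\|_\EE+|a|\le C|\varepsilon|N.
\end{equation}
This gives a global, exponentially decaying solution of the transformed problem, together with its center. It remains to show that it is classical and unique.

\begin{lem}\label{reg}
For each $t_0>0$, the functions $U$, $Q$, $\rho$ and $\Phi$ given by \eqref{sol} are smooth for $t\ge t_0$, and each of their derivatives is bounded there.
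\end{lem}

\begin{proof}
We begin with the time variable. For small $\tau$ put $t_\tau=t+\tau(1-e^{-t})$ and $y_\tau(t)=y(t_\tau)$. These substitutions are uniformly bounded on $\EE$. By density of smooth functions of $t$ with bounded support, $\tau\mapsto y_\tau$ is continuous in $\EE$.

Let $\cF_\tau$ be obtained from $\cF$ by dividing $u_t$, $\rho_t$ and $\Psi_t$ by $1+\tau e^{-t}$ and replacing $\zeta'(t)$ by $\zeta'(t_\tau)$. Then
\[
 \cF_\tau(y_\tau,a)=\big(0,(u_0,\varepsilon\rho_0)\big).
\]
The proof of Lemma \ref{smooth} shows that $\cF_\tau$ is smooth jointly in $\tau$ and its arguments. Moreover, $\cF'(y,a)$ is invertible. By the implicit function theorem, $\tau\mapsto y_\tau\in\EE$ is smooth near $0$. Its derivatives at $0$ are
\begin{equation}\label{time}
 (1-e^{-t})^j\partial_t^jy\in\EE,\qquad j=0,1,2,\dots
\end{equation}
Hence every time derivative of $y$ is bounded in $H^2(B)\times H^k(B)\times H^{k+3/2}(\Sigma)$ for $t\ge t_0$.

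Spatial regularity is now an elliptic matter. Let $\cC^j$ be the class of functions all of whose time derivatives are bounded in $C^{j+\alpha/2}$ for $t\ge t_0$. Sobolev embedding and \eqref{ext} give $U,Q\in\cC^0$ and $\rho,\Phi\in\cC^3$. Suppose that $\rho,\Phi\in\cC^j$ for some $j\ge3$. At each time,
\begin{align*}
 \Delta^\Phi U+\Phi_t\cdot\nabla^\Phi U-U&=U_t\ \text{ in }B,& \partial_rU+\beta U&=\beta\ \text{ on }\Sigma,\\
 \Delta^\Phi Q&=-\mu(U-\widetilde\sigma)\ \text{ in }B,& \partial_rQ&=-\Phi_t\cdot\n\ \text{ on }\Sigma.
\end{align*}
The coefficients lie in $\cC^{j-2}$ and the boundary data in $\cC^{j-1}$. We apply Schauder regularity to these problems and, successively, to their difference quotients in $t$. The first problem improves $U\in\cC^i$ to $U\in\cC^{i+2}$ as long as $i\le j-2$, so $U\in\cC^j$. The second then gives $Q\in\cC^j$.

By \eqref{geom}, the condition $\kappa=Q$ is a uniformly elliptic second order equation for $\rho$ on $\Sigma$, with coefficients and right side in $\cC^{j-1}$. Thus $\rho\in\cC^{j+1}$. Schauder regularity for the biharmonic problem in \eqref{Phi} gives $\Phi\in\cC^{j+1}$. Induction on $j$ completes the proof.
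\end{proof}

So $\Omega(t)=\Phi(B,t)$, $\sigma=U\circ\Phi^{-1}$ and $p=Q\circ\Phi^{-1}$ form a solution on $[0,\infty)$. Property (b) holds because $y\in\EE$.

\begin{lem}\label{uniq}
If $|\varepsilon|N$ is small enough, every solution on an interval $[0,T)$ with the data \eqref{data} coincides with this one.
\end{lem}

\begin{proof}
Fix $\eta_1<\eta_0/2$ with $4C_0C_1\eta_1\le1$. By \eqref{sol} we may assume $\|y\|_\EE+|a|\le\eta_1$. Mark a second solution with hats, and suppose that the two agree up to a time $t_0\in[0,T)$. By continuity, it suffices to show that they agree a little longer.

On a short interval $[t_0,t_1]$, of length at most $1$, the second boundary has the form \eqref{graph} with the same $a$ and with $\hat\rho$ small in $H^k$. Section 3 then produces $\hat y$ with $\cG(\hat y,a)=0$, and $(\hat u,\hat\rho)$ is continuous in $\HH$ on $[t_0,t_1]$.

We check that $\hat y\in\EE(J)$ for $J=[t',t'']\subset(t_0,t_1]$. By (a), $\hat\rho$ is bounded in $C^{4+\alpha}\subset H^{k+3/2}$. By (a) and \eqref{e5}, $\hat\rho_t$ is bounded in $C^{1+\alpha}\subset H^{k-3/2}$. Hence $\hat\Phi$ is bounded in $H^{k+2}\subset C^3$ and $\hat\Phi_t$ in $H^{k-1}\subset L^\infty$, so $\hat u\in\UU$. Finally, $\Delta\hat p$ is bounded in $H^1$ and the boundary value $\hat\kappa$ in $C^{2+\alpha}\subset H^{k-1/2}$. Elliptic regularity bounds $\hat p$, and thus $\hat v$, in $H^k$.

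Let $d(t',t'')=\|\hat y-y\|_{\EE(J)}$. This is continuous in $t''$, and
\[
 d(t',t')=\|(\hat u-u,\hat\rho-\rho)(t')\|_\HH\to0\qquad\text{as }t'\downarrow t_0.
\]
Suppose that $d(t',t'')\le\eta_1$. Since $\cG(\hat y,a)=\cG(y,a)$, Lemma \ref{smooth} gives
\[
 \|\cG'(0)(\hat y-y,0)\|_{\FF(J)}\le2C_0\eta_1\,d(t',t'').
\]
Lemma \ref{short} then yields $d(t',t'')\le2C_1d(t',t')$. For $t'$ close to $t_0$ the right side is less than $\eta_1$, so by continuity this inequality persists up to $t''=t_1$. Letting $t'\downarrow t_0$ gives $\hat y=y$ on $[t_0,t_1]$.
\end{proof}

We have arrived at the stability theorem.

\begin{thm}\label{main}
Let $0<\mu<\mu^\ast$, $0<\alpha<1$ and $k=(5+\alpha)/2$. There are $\eta,\delta,C>0$ with the following property. Suppose that the data \eqref{data} satisfy
\[
 |\varepsilon|N\le\eta,\qquad N=\|\rho_0\|_{H^k(\Sigma)}+\|w_0\|_{H^1(\Omega(0))}.
\]
Then \eqref{e1}--\eqref{data} has a unique global solution, and it is smooth for $t>0$. There is $a^\ast(\varepsilon)\in\R^3$ with $|a^\ast(\varepsilon)|\le CN$ such that, for $t\ge2$,
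\[
 \partial\Omega(t)=\{\varepsilon a^\ast(\varepsilon)+(R+\rho(\omega,t))\omega:\ |\omega|=1\},\qquad
 \|\rho(t)\|_{H^k}\le C|\varepsilon|Ne^{-\delta t}.
\]
Moreover, the functions $\rho$, $\sigma-\sigma_S(\cdot-\varepsilon a^\ast)$ and $p-p_S(\cdot-\varepsilon a^\ast)$ tend to zero exponentially in every $C^j$ norm. In particular, $\partial\Omega(t)$ converges exponentially to the sphere $\{|x-\varepsilon a^\ast(\varepsilon)|=R\}$.
\end{thm}

\begin{proof}
Existence, smoothness and uniqueness follow from \eqref{sol} and Lemmas \ref{reg} and \ref{uniq}. Put $a^\ast(\varepsilon)=a/\varepsilon$ for $\varepsilon\ne0$, and $a^\ast(0)=0$. Since $\zeta=1$ for $t\ge2$, the formula for the boundary and the two bounds are \eqref{graph} and \eqref{sol}.

By \eqref{time} with $j=0,1$, the $L^2$ norms of $u(t)$, $v(t)$ and $\rho(t)$ are $O(e^{-\delta t})$. By \eqref{C1}, so is that of $\Psi(t)$. Interpolation with the bounds of Lemma \ref{reg} shows that all four are $O(e^{-\delta t/2})$ in every $C^j$. Finally, for $t\ge2$,
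\[
 \big(\sigma-\sigma_S(\cdot-a)\big)\circ\Phi=u+\sigma_S(x)-\sigma_S(x+\Psi),
\]
and the same identity holds for $p$, with $v$ and $p_S$ in place of $u$ and $\sigma_S$.
\end{proof}

\begin{rem}
In \cite[Theorem 6.1]{HZH} the data satisfy $\rho_0\in C^{4+\alpha}$, $w_0\in C^{1+\gamma}$ with $0<\gamma<1$, and \eqref{e3} at $t=0$. These H\"older norms control $N$, so that theorem is contained in Theorem \ref{main}. Here $\rho_0$ and $w_0$ may also depend on $\varepsilon$, as long as $N$ stays bounded. We neither use nor reprove the short-time H\"older theory recalled in \cite[Section 2]{HZH}. By Lemma \ref{uniq}, the local solution it provides is a restriction of ours, so its regularity up to $t=0$ carries over.
\end{rem}

\begin{rem}
If the initial concentration is continuous on $\overline{\Omega(0)}$, one can also see directly that it is attained uniformly. Put $G=\Theta^T\Theta$. By \eqref{normal}, $G\omega=\omega$ on $\Sigma$. The equation for $U$ has the form
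\[
 \mathcal PU:=U_t-\nabla\cdot(G\nabla U)+b\cdot\nabla U+U=0,\qquad b,\ \nabla G\in L^2(0,1;L^\infty(B)).
\]
Let $\phi\in C^2(\overline B)$ satisfy $\partial_r\phi+\beta\phi=\beta$ on $\Sigma$, and set
\[
 m(t)=\|U(0)-\phi\|_{L^\infty}+\int_0^t\|\mathcal P\phi\|_{L^\infty}\,d\tau.
\]
The functions $g=\pm(U-\phi)-m$ satisfy $\mathcal Pg\le0$, $\partial_rg+\beta g\le0$ and $g(0)\le0$. Testing with $g_+$ and applying Gronwall's inequality gives $g\le0$, that is, $|U-\phi|\le m$. Such functions $\phi$ are dense in $C(\overline B)$, so $U(t)\to U(0)$ uniformly as $t\to0$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{Al} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989), 173--230.

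\bibitem{An} S. Angenent, Nonlinear analytic semiflows, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{BF} B. Bazaliy and A. Friedman, Global existence and asymptotic stability for an elliptic-parabolic free boundary problem: an application to a model of tumor growth, Indiana Univ. Math. J. 52 (2003), 1265--1304.

\bibitem{BC} H. M. Byrne and M. A. J. Chaplain, Growth of nonnecrotic tumors in the presence and absence of inhibitors, Math. Biosci. 130 (1995), 151--181.

\bibitem{C} S. Cui, Lie group action and stability analysis of stationary solutions for a free boundary problem modelling tumor growth, J. Differential Equations 246 (2009), 1845--1882; arXiv:0712.2483.

\bibitem{dS} L. de Simon, Un'applicazione della teoria degli integrali singolari allo studio delle equazioni differenziali lineari astratte del primo ordine, Rend. Sem. Mat. Univ. Padova 34 (1964), 205--223.

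\bibitem{FH1} A. Friedman and B. Hu, Bifurcation from stability to instability for a free boundary problem arising in a tumor model, Arch. Ration. Mech. Anal. 180 (2006), 293--330.

\bibitem{FH2} A. Friedman and B. Hu, Asymptotic stability for a free boundary problem arising in a tumor model, J. Differential Equations 227 (2006), 598--639.

\bibitem{FL} A. Friedman and K.-Y. Lam, Analysis of a free-boundary tumor model with angiogenesis, J. Differential Equations 259 (2015), 7636--7661.

\bibitem{Ha} E. Hanzawa, Classical solutions of the Stefan problem, T\^ohoku Math. J. 33 (1981), 297--335.

\bibitem{HZHlin} Y. Huang, Z. Zhang and B. Hu, Bifurcation from stability to instability for a free boundary tumor model with angiogenesis, Discrete Contin. Dyn. Syst. 39 (2019), 2473--2510.

\bibitem{HZH} Y. Huang, Z. Zhang and B. Hu, Asymptotic stability for a free boundary tumor model with angiogenesis, J. Differential Equations 270 (2021), 961--993; arXiv:2007.07030.

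\bibitem{LM} J.-L. Lions and E. Magenes, Non-Homogeneous Boundary Value Problems and Applications, Vol. I, Springer, 1972.

\bibitem{PSZ} J. Pr\"uss, G. Simonett and R. Zacher, On convergence of solutions to equilibria for quasilinear parabolic problems, J. Differential Equations 246 (2009), 3902--3931.

\bibitem{RS} T. Runst and W. Sickel, Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations, de Gruyter, 1996.

\bibitem{Sa} D. H. Sattinger, On the stability of waves of nonlinear parabolic systems, Adv. Math. 22 (1976), 312--355.

\bibitem{WZ} J. Wu and F. Zhou, Asymptotic behavior of solutions of a free boundary problem modeling tumor spheroid with Gibbs--Thomson relation, J. Differential Equations 262 (2017), 4907--4930; arXiv:1611.10081.

\end{thebibliography}

\end{document}
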